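# Heavy-tailed random walks under feedback, parallel buffers and hidden large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large deviations of a regularly varying random walk form a hierarchy, whose $j$-th level is produced by $j$ big jumps. We determine what becomes of this hierarchy when a controller observes the walk and reacts. For general path-dependent dynamics, the least probability of exceeding a threshold is asymptotic to $V_j\,[n\mathrm P(|Z_1|>\lambda_n)]^j$, for all but countably many thresholds that finitely many jumps can force. The level $j$ is decided by a deterministic game, and $V_j$ is given by nested deterministic control problems. We solve the game for a router that must avoid long intense periods in $N$ parallel finite buffers. The level changes at thresholds given by generalized Fibonacci numbers.

## 1. Introduction

Heavy-tailed models are used for data traffic, insurance claims and the noise in learning algorithms. Most of these systems are actively operated: traffic is rerouted, risk is ceded and step sizes are changed in response to what has happened. The operator wants to know how rare a failure can be made.

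Without control the picture is well understood. Let $\boldsymbol X^{(n)}$ be a centred random walk with regularly varying steps $Z_k$, scaled by $n$ in time and $\lambda_n$ in space. Put $\varepsilon_n=n\mathrm P(|Z_1|>\lambda_n)$. For suitable sets $G$,
$$\mathrm P(\boldsymbol X^{(n)}\in G)\sim\mu^{(j)}(G)\,\varepsilon_n^j,\tag{1.1}$$
where $j$ is the least number of jumps that leads into $G$. Hult et al. (2005) treated $j=1$. The higher, *hidden*, levels are due to Rhee, Blanchet and Zwart (2019) and Bernhard and Das (2017), who build on Lindskog, Resnick and Roy (2014). Wang and Rhee (2023) extended (1.1) to dynamical systems with Lipschitz coefficients.

For light tails, the best achievable exponential rate is the value of a differential game; see Dupuis and Kushner (1989) and Atar, Dupuis and Shwartz (2003). We know of no general counterpart for heavy tails. Hult and Lindskog (2011) find asymptotically optimal investment strategies when one claim causes ruin. Albrecher et al. (2020) study several big claims under fixed reinsurance treaties, and Li, Harchol-Balter and Scheller-Wolf (2026) optimize response time tails in a multi-server queue. In Anugu, Athreya and Borkar (2026) an impulse control problem describes the rate function of an uncontrolled process.

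Formula (1.1) cannot simply be minimized over policies. Good policies are discontinuous and depend on $n$. Moreover, a policy that fails on any fixed fraction of the scenarios with $j-1$ jumps has already lost a factor $1/\varepsilon_n$.

Our main result, Theorem 3.5, is a hidden large deviation principle of every level for the optimally controlled walk. The optimal level is the least number of jumps with which an adversary defeats every controller. Unlike the logarithmic results for light tails, the theorem also gives the constant. Counting the disturbances that a controller can withstand is an idea from the theory of resilient controllers (Dallal, Neider and Tabuada, 2016; Neider, Weinert and Zimmermann, 2017). Our proof combines the usual separation of big and small jumps with relaxed controls and with half-relaxed limits in the spirit of Barles and Perthame (1988).

We then turn to the *long intense periods* of Bernhard and Das (2017), the stretches during which a finite buffer stays above a high level. For one buffer, the number of jumps needed grows linearly with the length of the stretch. Theorem 4.1 finds the optimal level for $N$ buffers and a router. It diverges logarithmically at a finite critical length, and the rule attaining it keeps sending traffic to a buffer that has just been filled.

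Section 2 collects notation, Section 3 proves the general result, Section 4 solves the routing problem, and Section 5 lists what remains open.

## 2. Notations and background

### 2.1 Basic notations

| Symbol | Meaning |
|---|---|
| $\mathbb H$ | *Histories*: càdlàg paths $x:[0,t]\to\mathbb R^N$ with $x(0)=0$ and length $t=t(x)\in[0,1]$. |
| $\mathbb H_1$, $\mathbf 0$ | The histories of length 1, and the history of length 0. |
| $\mathbb H^n$ | Histories whose length is a multiple of $1/n$ and which are constant on each $[(k-1)/n,k/n)$. |
| $x_s$ | The restriction of $x$ to $[0,s]$. |
| $x\oplus w$ | The history $x$ with $w$ added to its final value. Used only if $t(x)>0$ and $x$ is left-continuous at $t(x)$. |
| $U$ | The set of actions, a compact metric space. |
| $\Pi$ | *Plans*: probability measures on $[0,1]\times U$ with Lebesgue first marginal. This set is weakly compact. |

### 2.2 Convergence of histories

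A *matching* of $x$ and $y$ is a pair $\phi,\phi'$ of continuous nondecreasing maps of $[0,1]$ onto $[0,t(x)]$ and $[0,t(y)]$. Put
$$d(x,y)=\inf_{\phi,\phi'}\ \sup_{v}\ |\phi(v)-\phi'(v)|\vee|x(\phi(v))-y(\phi'(v))|.$$
This is a version of the Skorohod $J_1$ distance for paths of different lengths. It is a pseudometric, because two matchings with a common path can be reparametrized so as to agree on that path. Matchings can be concatenated. Also
$$d(x\oplus w,y\oplus w')\le d(x,y)+|w-w'|,\tag{2.1}$$
as one sees by stopping $\phi$ and $\phi'$ just short of their ends and letting them finish together. For $G\subset\mathbb H_1$ we write $G^\eta=\{x\in\mathbb H_1:d(x,G)<\eta\}$.

We use the following form of Fatou's lemma.

**Lemma 2.1** (Feinberg, Kasyanov and Zadoianchuk, 2014). *Let $\mu_n\to\mu$ weakly, for finite measures on a metric space, and let $H_n,H\ge0$ be Borel. Suppose that for $\mu$-a.e. $w$, $\liminf H_n(w_n)\ge H(w)$ whenever $w_n\to w$. Then $\liminf\int H_n\,d\mu_n\ge\int H\,d\mu$.*

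For uniformly bounded functions, the reversed statement with $\limsup$ follows by subtracting from a constant.

### 2.3 Regular variation

Let $Z_1,Z_2,\dots$ be iid in $\mathbb R^D$ and regularly varying with index $-\alpha<0$ and limit measure $\nu$. If $\alpha>1$, assume $\mathbb EZ_1=0$. Let $\lambda_n$ be regularly varying with index $\gamma>\max(1/2,1/\alpha)$, and put
$$\varepsilon_n=n\mathrm P(|Z_1|>\lambda_n),\qquad \nu_n=\frac{\mathrm P(Z_1/\lambda_n\in\cdot)}{\mathrm P(|Z_1|>\lambda_n)}.$$
Then $\nu_n\to\nu$ weakly on $\{|z|>\delta\}$ for each $\delta>0$, and $\varepsilon_n$ is regularly varying with negative index. Let $\mathcal C$ be the closed cone $\operatorname{supp}\nu\cup\{0\}$. We assume that
$$\operatorname{dist}(Z_1,\mathcal C)\text{ has finite moments of all orders.}\tag{2.2}$$
This excludes heavy tails in directions that $\nu$ does not see. It holds if $\nu$ has full support, and for real steps that are bounded below.

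## 3. Hidden large deviations and controlled random walks

### 3.1 Controlled random walks

We are given a drift $b:\mathbb H\times U\to\mathbb R^N$ and a jump response $g:\mathbb H\times U\times\mathbb R^D\to\mathbb R^N$, both continuous in $u$. For some $L\ge1$ and $z_0\in(0,1]$ we assume:

- $|b|\le L$, and $b$ is $L$-Lipschitz in $x$;
- $|g(x,u,z)-g(y,u,z')|\le L(d(x,y)+|z-z'|)$;
- $g(x,u,z)=\sigma(x,u)z$ for $|z|\le z_0$, with a matrix $\sigma(x,u)$.

Since the coefficients depend on the whole history, this covers reflected dynamics. It also covers clipped jumps and jumps whose direction depends on the action.

For $y\in\mathbb H^n$ let $\bar y$ be its constant extension by time $1/n$, and put
$$T_n(y,u,z)=\bar y\oplus\big(b(y,u)/n+g(y,u,z)\big).$$
The controlled walk is the sequence of histories $Y_k=T_n(Y_{k-1},u_k,Z_k/\lambda_n)$, with $t(Y_k)=k/n$. A *policy* chooses $u_k$ from the past and from independent randomization, before $Z_k$ is seen.

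Fix an open set $G\subset\mathbb H_1$. Let $p_n(y)$ be the infimum over policies of $\mathrm P(Y_n\in G)$ for the walk started from $y\in\mathbb H^n$, and write $p_n(G)=p_n(\mathbf 0)$. The lattice histories of a given length form a Euclidean space, $T_n$ is continuous, and $\mathbf 1_G$ is lower semicontinuous. By dynamic programming (Bertsekas and Shreve, 1978, Chapter 8), $p_n$ is lower semicontinuous and
$$p_n(y)=\min_u\mathbb E\,p_n(T_n(y,u,Z_1/\lambda_n)),\qquad t(y)<1,$$
with a Borel minimizer. Hence $p_n(Y_k)$ is a submartingale under every policy and a martingale under an optimal one.

### 3.2 Bounds on the small jumps

Let $\tau_\delta$ be the first step with $|Z_k|>\delta\lambda_n$, and put
$$\Sigma_\delta=\max_{k\le n}\Big|\sum_{i\le k}g(Y_{i-1},u_i,Z_i/\lambda_n)\mathbf 1\{|Z_i|\le\delta\lambda_n\}\Big|.$$
Only the steps after the initial history are counted. For fixed $\delta$ we have $\mathrm P(\tau_\delta\le n)=O(\varepsilon_n)$.

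**Lemma 3.1.** *Given $\eta>0$ and $j\ge0$, for every small enough $\delta$ we have $\mathrm P(\Sigma_\delta>\eta)=o(\varepsilon_n^j)$, uniformly over policies and initial histories.*

*Proof.* Choose $p<\alpha$ with $p\le2$ and $p\gamma>1$. Then $v_n=n\lambda_n^{-p}\mathbb E|Z_1|^p=O(n^{-\beta})$ for some $\beta>0$. For $\delta\le z_0$ the summands are linear in $Z_i$ and bounded by $L\delta$. Their conditional second moments add up to at most $L^2v_n$. The norms of their conditional means add up to $O(v_n)$; this is immediate if $p\le1$, and follows from $\mathbb EZ_1=0$ if $p>1$.

By Freedman (1975), a martingale with increments at most $B$ and predictable variation at most $v$ reaches $h$ with probability at most $(ev/(Bh))^{h/B}$. Apply this to each coordinate and sign, with $B=2L\delta$ and $h=\eta/(2N)$. The resulting bound is $O(n^{-\beta\eta/(4NL\delta)})$. ∎

For $x\in\mathbb H$ of length $t$ and $\pi\in\Pi$, let $x^\pi\in\mathbb H_1$ be the extension of $x$ that solves
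$$x^\pi(r)=x(t)+\int_{(t,r]\times U}b(x^\pi_s,u)\,\pi(ds,du),\qquad r\ge t.$$
It exists and is unique by Picard iteration. The map $s\mapsto\xi_s:=x^\pi_{s\vee t}$ is $L$-Lipschitz. If a jump $z$ arrives at time $s>t$ while action $u$ is in use, the history becomes
$$\chi(s,u,z)=\xi_s\oplus g(\xi_s,u,z).$$
By (2.1), for $y\in\mathbb H^n$,
$$d\big(T_n(y,u',z'),\chi(s,u,z)\big)\le d(y,\xi_s)+\frac{1+L}n+|g(y,u',z')-g(\xi_s,u,z)|.\tag{3.1}$$

**Lemma 3.2.** *Let $y\in\mathbb H$, $t'\le t(y)$ and $\pi'\in\Pi$. Suppose that for all $r\in[t',t(y)]$,*
$$\Big|y(r)-y(t')-\int_{(t',r]\times U}b(y_s,u)\,d\pi'\Big|\le\Delta,\qquad\Big|\int_{(t',r]\times U}b(\xi_s,u)\,d(\pi'-\pi)\Big|\le\omega.$$
*Then $d(y_r,\xi_r)\le C\,(d(y_{t'},x)+\Delta+\omega)$ for these $r$, where $C=(1+L)e^L$.*

*Proof.* Put $d_0=d(y_{t'},x)$. Then $|t-t'|\le d_0$ and $d(y_{t'},\xi_{t'})\le(1+L)d_0$. Continue a matching of these two histories by pairing time $s$ with time $s\vee t$. This gives
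$$d(y_r,\xi_r)\le E(r):=(1+L)d_0\vee\sup_{t'\le s\le r}|y(s)-x^\pi(s\vee t)|.$$
The hypotheses imply $E(r)\le(1+L)d_0+\Delta+\omega+L\int_{t'}^rE(s)\,ds$, and Gronwall's lemma applies. ∎

We use the lemma together with two observations.

1. If $\pi'\to\pi$ weakly, we may take $\omega\to0$. Indeed, the integrand is continuous and the integrals are uniformly Lipschitz in their endpoints.
2. For the controlled walk before step $\tau_\delta$, we may take $\Delta=\Sigma_\delta+2L/n$. Here $\pi'$ is the plan that uses $u_k$ throughout the slot $((k-1)/n,k/n]$.

### 3.3 The limit problem

**Definition 3.3.** Put $V_0(x)=\inf_\pi\mathbf 1_G(x^\pi)$ and, for $j\ge1$,
$$V_j(x)=\inf_{\pi:\ x^\pi\notin G}\ \int_{(t(x),1]\times U}\int V_{j-1}(\chi(s,u,z))\,\nu(dz)\,\pi(ds,du),\tag{3.2}$$
with $\inf\emptyset=\infty$. Define the *safe sets* by $\mathcal S_{-1}=\mathbb H$ and the following rule. A history $x$ belongs to $\mathcal S_j$ if some plan $\pi$ has $x^\pi\notin G$ and
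$$\chi(s,u,z)\in\mathcal S_{j-1}\quad\text{for all }z\in\mathcal C,\ \text{for }\pi\text{-a.e. }(s,u)\text{ with }s>t(x).$$
We say that such a plan *certifies* $x\in\mathcal S_j$. To show the dependence on $G$ we write $\mathcal S_j(G)$, and $V_j(G)$ for $V_j(\mathbf 0)$.

Thus $\mathcal S_j$ is the winning set of a game. An adversary may insert up to $j$ jumps from $\mathcal C$. The controller makes a new plan after each of them and must stay out of $G$.

**Lemma 3.4.** *Each $V_j$ is lower semicontinuous, and the infimum defining it is attained when finite. Moreover,*
$$\{V_j=0\}=\mathcal S_j,\qquad\{V_j<\infty\}\subset\mathcal S_{j-1}.$$
*In particular the sets $\mathcal S_j$ are closed and decrease with $j$.*

*Proof.* We use induction on $j$. Let $x_n\to x$ and let $\pi^n$ be nearly optimal for $x_n$. Along a subsequence, $\pi^n\to\pi$. By Lemma 3.2, $x_n^{\pi^n}\to x^\pi$. Since $G$ is open, this settles lower semicontinuity for $j=0$, and shows that the constraint in (3.2) passes to the limit.

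Let $\chi_n$ be defined from $x_n$ and $\pi^n$. By Lemma 3.2 and (2.1), $\chi_n(s_n,u_n,z_n)\to\chi(s,u,z)$ whenever the arguments converge and $s>t(x)$. Apply Lemma 2.1 on $\{|z|>\delta\}$ and let $\delta\downarrow0$. The cost of $\pi$ is then at most the lower limit of the costs of $\pi^n$. This proves lower semicontinuity and, taking $x_n=x$, attainment.

The two set relations are clear for $j=0$. For $j\ge1$, suppose $V_j(x)=0$. Under an optimal plan, $\chi\in\mathcal S_{j-1}$ almost everywhere. As $\mathcal S_{j-1}$ is closed and $\chi$ is continuous in $z$, for a.e. $(s,u)$ this holds for all $z\in\mathcal C$. So $x\in\mathcal S_j$, and the converse is immediate. If $V_j(x)<\infty$, the same argument with $\mathcal S_{j-2}$ gives $x\in\mathcal S_{j-1}$. ∎

### 3.4 Hidden large deviations of the optimally controlled walk

**Theorem 3.5.** *Under the assumptions of Sections 2.3 and 3.1, for every open $G\subset\mathbb H_1$ and every $j\ge0$,*
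$$V_j(G)\le\liminf_{n\to\infty}\frac{p_n(G)}{\varepsilon_n^j}\le\limsup_{n\to\infty}\frac{p_n(G)}{\varepsilon_n^j}\le\inf_{\eta>0}V_j(G^\eta).$$
*The left side is positive if and only if $\mathbf 0\notin\mathcal S_j(G)$. The upper limit is finite if $\mathbf 0\in\mathcal S_{j-1}(G^\eta)$ for some $\eta>0$.*

**Remark 1.** Suppose there is only one action, $b=0$, $g=z$ and $\mathbf 0\in\mathcal S_{j-1}$. Then (3.2) unfolds into an integral over $j$ ordered jump times and $j$ jump sizes, and $V_j(G)$ is the constant $\mu^{(j)}(G)$ of (1.1).

*Proof of Theorem 3.5.* The statement on positivity is part of Lemma 3.4.

**Upper bound.** Fix $\eta>0$. In this part $p_n$ refers to $G$, while $V_j$ and $\mathcal S_j$ refer to $G^\eta$. Put
$$P_n(x,r)=\sup\{p_n(y):\ y\in\mathbb H^n,\ t(y)=\lceil nt(x)\rceil/n,\ d(x,y)<r\},$$
with $\sup\emptyset=0$. For a given value of $\lceil nt(x)\rceil$ this is lower semicontinuous in $x$, so the integrals below are defined. We prove by induction that there are $\eta_j>0$, $C_j$ and $n_j$ such that
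$$P_n(x,\eta_j)\le C_j\varepsilon_n^j\qquad\text{for }x\in\mathcal S_{j-1},\ n\ge n_j,\tag{3.3}$$
$$\limsup_n\varepsilon_n^{-j}P_n(x,\eta_j)\le V_j(x)\qquad\text{for }x\in\mathbb H.\tag{3.4}$$
Taking $x=\mathbf 0$ then gives both remaining upper estimates of the theorem.

Put $r=\eta\wedge\eta_{j-1}$, with $r=\eta$ if $j=0$, and $\eta_j=r/(12(1+L)C)$. By Lemma 3.1, fix $\delta$ such that $\mathrm P(\Sigma_\delta>\eta_j)=o(\varepsilon_n^j)$.

*1. Following a plan.* Let $\pi$ satisfy $x^\pi\notin G^\eta$, and let $y$ be as in the definition of $P_n(x,\eta_j)$. Independently for each $k$, draw $(s_k,u_k)$ from $n\pi$ restricted to the $k$-th slot. Start the walk from $y$ and use the actions $u_k$.

Consider the second integral in Lemma 3.2. The contributions of the slots are independent and bounded by $2L/n$, and their means are at most $2L^2/n^2$ in norm. By Hoeffding's inequality we may take $\omega=\eta_j$ outside an event of exponentially small probability. Let $B$ be the event that this choice of $\omega$ is valid and $\Sigma_\delta\le\eta_j$. Then $\mathrm P(B^c)=o(\varepsilon_n^j)$, uniformly in $x$, $y$ and $\pi$.

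On $B$, Lemma 3.2 gives
$$d(Y_k,\xi_{k/n})\le\frac r{4(1+L)}+O(1/n),\qquad k<\tau_\delta.$$
For large $n$ this has two consequences on $B$. If $\tau_\delta>n$, then $d(Y_n,x^\pi)<\eta$ and so $Y_n\notin G$. If $\tau_\delta=k\le n$, then by (3.1) the history $Y_k$ is within distance less than $r/2$ of $\chi(s_k,u_k,Z_k/\lambda_n)$.

Now stop the submartingale $p_n(Y_k)$ at $\tau_\delta\wedge n$. The triple $(s_k,u_k,Z_k/\lambda_n)$ has law $\varepsilon_n\,\pi\otimes\nu_n$ on its slot, where $\nu_n$ is taken on all of $\mathbb R^D$. Therefore
$$P_n(x,\eta_j)\le o(\varepsilon_n^j)+\varepsilon_n\int_{(t(x),1]\times U}\int_{|z|>\delta}P_n(\chi(s,u,z),r/2)\,\nu_n(dz)\,\pi(ds,du).\tag{3.5}$$

*2. The case $j=0$.* Here (3.3) holds with $C_0=1$. If $V_0(x)=0$, then (3.5) and $P_n\le1$ give $P_n(x,\eta_0)\to0$. This proves (3.4).

*3. The uniform bound.* Let $j\ge1$ and let $\pi$ certify $x\in\mathcal S_{j-1}$. Put $\mathcal C'=\{z:\operatorname{dist}(z,\mathcal C)<r/(2L)\}$. By (2.2), the points $z\notin\mathcal C'$ contribute $o(\varepsilon_n^j)$ to (3.5).

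For $z\in\mathcal C'$, choose $z'\in\mathcal C$ with $L|z-z'|<r/2$. For a.e. $(s,u)$, the induction hypothesis gives
$$P_n(\chi(s,u,z),r/2)\le P_n(\chi(s,u,z'),r)\le C_{j-1}\varepsilon_n^{j-1}.\tag{3.6}$$
Since $\nu_n(|z|>\delta)$ is bounded, (3.3) follows.

*4. The constant.* Let $j\ge1$ and $V_j(x)<\infty$, and take $\pi$ optimal in (3.2). By the proof of Lemma 3.4 it certifies $x\in\mathcal S_{j-1}$. So by (3.6), for a.e. $(s,u)$, the functions
$$H_n(z)=\varepsilon_n^{1-j}P_n(\chi(s,u,z),r/2)\,\mathbf 1_{\mathcal C'}(z)$$
are bounded by $C_{j-1}$. If $z_n\to z$, the induction hypothesis gives
$$\limsup_n H_n(z_n)\le\limsup_n\varepsilon_n^{1-j}P_n(\chi(s,u,z),r)\le V_{j-1}(\chi(s,u,z)).$$
In (3.5), apply the reversed Lemma 2.1 in $z$ and then the reversed Fatou lemma in $(s,u)$. This proves (3.4).

**Lower bound.** Now all quantities refer to $G$. We prove by induction that
$$y_n\in\mathbb H^n,\ y_n\to x\quad\Longrightarrow\quad\liminf_n\varepsilon_n^{-j}p_n(y_n)\ge V_j(x),\tag{3.7}$$
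also along subsequences. We may assume that $\varepsilon_n^{-j}p_n(y_n)$ converges to a finite limit.

Run an optimal policy from $y_n$. By Lemma 3.1 there are $\delta_n,\zeta_n\downarrow0$, decreasing slowly enough that $B_n=\{\tau_{\delta_n}>n,\ \Sigma_{\delta_n}\le\zeta_n\}$ has probability tending to 1. Stopping the martingale $p_n(Y_k)$ at $\tau_{\delta_n}\wedge n$ gives
$$p_n(y_n)=\mathbb E\Big[\mathbf 1_G(Y_n)\mathbf 1\{\tau_{\delta_n}>n\}+\frac{\varepsilon_n}n\sum_k\mathbf 1\{\tau_{\delta_n}\ge k\}\int_{|z|>\delta_n}p_n(T_n(Y_{k-1},u_k,z))\,\nu_n(dz)\Big].$$
The expression in brackets is nonnegative. So for some outcome in $B_n$ it is at most $p_n(y_n)/\mathrm P(B_n)$. Fix such an outcome for each $n$. Let $Y^n_k$ be its histories, and let $\pi^n$ be the plan formed from its actions, arbitrary before $t(y_n)$. On $B_n$ all the indicators involving $\tau_{\delta_n}$ equal 1, so
$$\mathbf 1_G(Y^n_n)+\varepsilon_n\int_{(t(y_n),1]\times U}\int_{|z|>\delta_n}p_n\big(T_n(Y^n_{\lceil ns\rceil-1},u,z)\big)\,\nu_n(dz)\,\pi^n(ds,du)\le\frac{p_n(y_n)}{\mathrm P(B_n)}.\tag{3.8}$$

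Pass to a subsequence with $\pi^n\to\pi$. Lemma 3.2 shows that $\max_kd(Y^n_k,\xi_{k/n})\to0$. Since $G$ is open, $\liminf\mathbf 1_G(Y_n^n)\ge\mathbf 1_G(x^\pi)$. This proves (3.7) for $j=0$.

For $j\ge1$ the right side of (3.8) tends to 0, so $x^\pi\notin G$. Let $(s_n,u_n,z_n)\to(s,u,z)$ with $s>t(x)$. By (3.1),
$$T_n(Y^n_{\lceil ns_n\rceil-1},u_n,z_n)\to\chi(s,u,z).$$
By the induction hypothesis, $\varepsilon_n^{1-j}$ times the integrand in (3.8) has lower limit at least $V_{j-1}(\chi(s,u,z))$ along such sequences. Divide (3.8) by $\varepsilon_n^j$, apply Lemma 2.1 to $\pi^n\otimes\nu_n$ on $\{|z|>\delta\}$, and let $\delta\downarrow0$. The limit of $\varepsilon_n^{-j}p_n(y_n)$ is then at least the cost of $\pi$ in (3.2), and hence at least $V_j(x)$. ∎

For events defined by a threshold, the two sides of the theorem agree outside a countable set. Let $\Phi:\mathbb H_1\to\mathbb R$ be uniformly continuous, and put
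$$G_l=\{\Phi>l\},\qquad\ell_j=\inf\{l:\mathbf 0\in\mathcal S_j(G_l)\}.$$
So $\ell_j$ is the value of the game with payoff $\Phi$ in which the adversary has $j$ jumps. It depends on the law of $Z_1$ only through $\mathcal C$.

**Corollary 3.6.** *Let $j\ge1$ and $\ell_{j-1}<l<\ell_j$. Then $p_n(G_l)\asymp\varepsilon_n^j$ and $0<V_j(G_l)<\infty$. For all but countably many such $l$,*
$$\inf_{\text{policies}}\mathrm P(\Phi(Y_n)>l)\sim V_j(G_l)\,\big[n\mathrm P(|Z_1|>\lambda_n)\big]^j.$$
*If $l>\sup_j\ell_j$, then $p_n(G_l)$ decays faster than every power of $n$.*

*Proof.* For $l'<l$ and small $\eta$ we have $G_l^\eta\subset G_{l'}$. Taking $l'>\ell_{j-1}$, Theorem 3.5 gives the order of $p_n(G_l)$ and the bounds on $V_j(G_l)$. It also gives convergence at each continuity point of the nonincreasing function $l\mapsto V_j(G_l)$. If $l>\sup_j\ell_j$, it gives $p_n(G_l)=O(\varepsilon_n^j)$ for every $j$. ∎

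## 4. Application to finite buffer queues

### 4.1 Queueing processes

Let $A_1,A_2,\dots$ be iid, nonnegative and regularly varying with index $-\alpha<-1$ and mean $m$. There are $N\ge2$ buffers of size $nK$, initially empty, and each is served at rate $c>m$. Before seeing $A_k$, a router picks the buffer $u_k$ that will receive it. The contents evolve as
$$Q^q_k=\min\big\{\max\{Q^q_{k-1}+A_k\mathbf 1\{u_k=q\}-c,\ 0\},\ nK\big\},\qquad q=1,\dots,N.$$

This is the model of Section 3, with $e_u$ the $u$-th unit vector and
$$Z_k=A_k-m,\quad\lambda_n=n,\quad\mathcal C=[0,\infty),\quad b(x,u)=me_u-c(1,\dots,1),\quad g(x,u,z)=ze_u.$$
The scaled content $Q^q_{\lfloor nt\rfloor}/n$ equals $\psi(Y_n^q)(t)$, where $Y_n^q$ is the $q$-th coordinate of $Y_n$ and $\psi$ is the Skorohod map on $[0,K]$. By Kruk et al. (2007), $\psi$ is 2-Lipschitz in the supremum norm, and their explicit formula shows that it commutes with time changes.

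### 4.2 Large deviations for long intense periods

Fix $\theta\in(0,1)$, and call a buffer *intense* when its scaled content exceeds $\theta K$. Let $L_n$ be the length of the longest interval in $[0,1]$ throughout which one buffer is intense. Then $\{L_n>l\}=\{Y_n\in G_{l,\theta}\}$, where
$$G_{l,\theta}=\Big\{x\in\mathbb H_1:\ \inf_{[s,t]}\psi(x^q)>\theta K\text{ for some }q\text{ and some }s,t\text{ with }t-s>l\Big\}.$$
The properties of $\psi$ show that this set is open and that
$$G_{l,\theta}^\eta\subset G_{l-2\eta,\ \theta-2\eta/K}.\tag{4.1}$$

Put $\rho=m/c$ and $\kappa=(1-\theta)K/c$. Define generalized Fibonacci numbers by
$$f_1=\dots=f_N=1,\qquad f_j=f_{j-1}+\frac{f_{j-2}+\dots+f_{j-N}}{1-\rho}\quad(j>N).$$
Let $\ell_0=0$ and $\ell_1=\dots=\ell_{N-1}=\kappa$, and let
$$\ell_N=\frac{N\kappa}{N-\rho},\qquad\ell_j=\frac\kappa{N-1}\Big(N-\frac1{f_j}\Big)\quad(j>N),\qquad\ell_\infty=\frac{N\kappa}{N-1}.$$

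**Theorem 4.1.** *Let $j\ge1$, $(2j+1)\kappa\le1$ and $\ell_{j-1}<l<\ell_j$. Then*
$$\inf_{\text{policies}}\mathrm P(L_n>l)\asymp\big[n\mathrm P(A_1>n)\big]^j.$$
*For Lebesgue-almost every such pair $(l,\theta)$, the ratio of the two sides converges to $V_j(G_{l,\theta})\in(0,\infty)$. If $l>\ell_\infty$, the infimum is zero for all large $n$.*

**Remark 2.** The condition on $\kappa$ ensures that the observation window is long enough. For two buffers and $\rho\downarrow0$, the thresholds tend to $(2-1/F_j)\kappa$, with $F_j$ the Fibonacci numbers. For two buffers and $\rho=1/2$, the ratios $\ell_j/\kappa$ are $1,\ 4/3,\ 5/3,\ 9/5,\ 21/11,\dots$

### 4.3 Calculating the thresholds

Throughout this subsection $G=G_{l,\theta}$, and time is measured in units of $\kappa$. The *excess* of a buffer is its content above $\theta K$, in units of $(1-\theta)K$. A full buffer has excess 1. An intense buffer that receives a fraction $p$ of the traffic loses excess at rate $1-\rho p$. We call a buffer *exposed* when $p>0$; only exposed buffers can be hit by a jump. A buffer that is not intense remains so until it is hit.

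For $1\le l<\ell_\infty$ put $a=l-1\in[0,1)$ and $\delta=1-(N-1)a>0$. Let $w_k=0$ for $k<N$, and define $w_k$ for $k\ge N$ by
$$(1-\rho)(w_k-w_{k-1})=\delta+\sum_{r=2}^Nw_{k-r}=1-\sum_{r=1}^{N-1}(a-w_{k-r-1}).\tag{4.2}$$
The sequence is nondecreasing, and induction gives $w_k=\delta(f_{k+1}-1)/(N-1)$ for $k\ge0$. Hence for $j>N$,
$$a\ge w_{j-1}\iff\delta\le1/f_j\iff l\ge\ell_j.\tag{4.3}$$

**Lemma 4.2.** *If $\ell_i\le l<\ell_\infty$, then $\mathbf 0\in\mathcal S_i$.*

*Proof.* We give a rule that avoids $G$ against any $i$ jumps. For $i<N$, always use a buffer that has not been hit. For $i=N$, do the same, and split the traffic evenly once all buffers have been hit. Each buffer then loses excess at rate at least $1-\rho/N$, which suffices.

Let $i>N$. Then $a\ge w_{i-1}$ by (4.3). Also $a\ge\ell_{N+1}-1=1/(N-\rho)\ge\rho/(N-1)$.

Visit the buffers in cyclic order, sending all traffic to the current one. The clock of a visit starts at its first jump. When the adversary has $k$ jumps left, end the visit as soon as the clock shows $a-w_{k-1}$. A visit ends at clock time at most $a$. So its intense period lasts at most $a+1=l$, provided that no visit begins at a buffer that is still intense.

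Suppose the last jump of a visit leaves $k$ jumps. It occurred at clock time at most $a-w_k$, so the router stays for at least $w_k-w_{k-1}$ after it. There are three cases.

- Let $k\ge N$. By (4.2), the excess at the end of the visit is at most $\sum_{r=1}^{N-1}(a-w_{k-r-1})$. The $r$-th following visit can end only after a jump, when at most $k-r$ jumps are left. It therefore lasts at least $a-w_{k-r-1}$. So the buffer is no longer intense when the router returns.
- Let $k<N-1$. Too few jumps remain to end the next $N-1$ visits, so the router never returns.
- Let $k=N-1$. If the router is about to return, each other buffer has just had a visit with one jump followed by a stay of length $a$, and no jumps remain. Split the traffic evenly among those buffers for a further time $\delta$. As $(N-1)a+\delta=1$, the first buffer is then no longer intense, and we use it from then on. Each of the others has received traffic for a total time $1/(N-1)$ after its jump. Its intense period lasts at most $1+\rho/(N-1)\le l$. ∎

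**Lemma 4.3.** *If $j\ge1$, $l<\ell_j$ and the observation window has length at least $2j+1$, then $\mathbf 0\notin\mathcal S_j$.*

*Proof.* The adversary uses only jumps of size $K$, which fill the buffer they hit. If $l<1$, one early jump wins. This covers $j<N$, and we now assume $l\ge1$.

Suppose a history lies in $\mathcal S_k$ and the router follows a certifying plan. At almost every time the adversary may fill any exposed buffer, and the new history lies in $\mathcal S_{k-1}$. We let the router follow certifying plans throughout. Times of first exposure are understood as essential infima, and $\epsilon>0$ is arbitrary.

*1. The case $j=N$.* Suppose $\mathbf 0\in\mathcal S_N$. The adversary fills each buffer within time $\epsilon$ of its first exposure, and the resulting path avoids $G$. Count time from the first filling. Let $T$ be the first time at which a filled buffer, say $q_*$, ceases to be intense.

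Let $E_q$ be the integral of the traffic fraction of buffer $q$ between its filling and $T$, with $E_q=0$ if it is not filled by then. A buffer filled before $T$ has an intense period of length at least $1+\rho E_q$. So $E_q\le a/\rho$ for every $q$. Moreover,
$$1+\rho E_{q_*}\le T\le N\epsilon+\sum_qE_q\le N\epsilon+E_{q_*}+(N-1)a/\rho.$$
Hence $1\le N\epsilon+(N-\rho)a/\rho$. Letting $\epsilon\downarrow0$ gives $l\ge\ell_N$, a contradiction.

*2. The case $j>N$.* We prove the following claim by induction on $k\ge0$.

> Let $x\in\mathcal S_k$, with at least $2(k+1)$ units of the window remaining. If some buffer is full at the end of $x$ and has been intense for the last $h$ units, then $h\le a-w_k$.

For $k<N$, the buffer stays intense for one more unit, so $h+1\le l$, as required.

Let $k\ge N$, and count time from the end of $x$. Since $x\in\mathcal S_{k-1}$, we already know that $h\le a-w_{k-1}$. In particular every term $a-w_{k-r-1}$ in (4.2) is nonnegative.

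Let $t_1$ be the first time at which another buffer is exposed. At almost every time $s<t_1\wedge1$ the adversary could refill the first buffer, and the claim for $k-1$ then gives $h+s\le a-w_{k-1}$. As $a<1$, it follows that
$$t_1\le a-w_{k-1}-h.\tag{4.4}$$
The first buffer receives all the traffic until $t_1$. It is therefore intense until at least $T=1+\rho t_1<2$. Any buffer filled at or after $t_1$ is also intense until $T$.

Now let the adversary fill each further buffer within time $\epsilon$ of its first exposure. Let $t_r$ be the $r$-th of these exposure times and $t_r'\le t_r+\epsilon$ the time of filling. Put $t_{r+1}=\infty$ if no further buffer is exposed; in particular $t_N=\infty$.

At time $t'_r$ the history lies in $\mathcal S_{k-r}$. At almost every time $s$ between $t'_r$ and $t_{r+1}\wedge T$, one of the $r+1$ filled buffers is exposed, and it has been intense for at least $s-t_r'$. The adversary could refill it, so the claim for $k-r-1$ gives $s-t'_r\le a-w_{k-r-1}$. Thus
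$$t_{r+1}\wedge T\le t_r+\epsilon+a-w_{k-r-1}.$$
Add these inequalities up to the first $r$ with $t_{r+1}\ge T$, and use (4.2). We obtain
$$1+\rho t_1\le t_1+N\epsilon+\sum_{r=1}^{N-1}(a-w_{k-r-1})=t_1+N\epsilon+1-(1-\rho)(w_k-w_{k-1}).$$
Letting $\epsilon\downarrow0$ gives $t_1\ge w_k-w_{k-1}$. Together with (4.4), this proves the claim.

Finally, suppose $\mathbf 0\in\mathcal S_j$. The adversary fills a buffer before time 1, and the claim for $k=j-1$ gives $a\ge w_{j-1}$. By (4.3), this contradicts $l<\ell_j$. ∎

*Proof of Theorem 4.1.* We return to the original time unit. By Lemma 4.3, $\mathbf 0\notin\mathcal S_j(G_{l,\theta})$. The thresholds are continuous in $\theta$, so (4.1) and Lemma 4.2 give $\mathbf 0\in\mathcal S_{j-1}(G_{l,\theta}^\eta)$ for small $\eta$. Since $\varepsilon_n\sim n\mathrm P(A_1>n)$, Theorem 3.5 gives the stated order and $0<V_j(G_{l,\theta})<\infty$.

The function $V_j(G_{l,\theta})$ is nonincreasing in both arguments. On each line with direction $(1,1/K)$ it has at most countably many discontinuities. At every other point, (4.1) shows that the two sides of Theorem 3.5 agree. Fubini's theorem gives convergence almost everywhere.

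For $l>\ell_\infty$, visit the buffers cyclically for $\lceil n\kappa/(N-1)\rceil$ steps each. Whatever the input, a buffer ceases to be intense within $\lceil n\kappa\rceil$ steps of the end of its visit, and so before its next visit. Hence $L_n\le\ell_\infty+O(1/n)$. ∎

**Remark 3.** As $l\uparrow\ell_\infty$, the number of jumps needed to defeat the best router is asymptotic to $\log(1/\delta)/\log\varphi$. Here $\varphi>1$ is the growth rate of $f_j$.

A router that knew the jump times in advance would withstand exponentially more. In units of $\kappa$, use cyclic visits of length $1/(N-1)$. If no jump falls in the last fraction $\delta/(1-\rho)$ of a visit, every intense period lasts at most $1+(1-\delta)/(N-1)=l$. Averaging over the phase of the cycle shows that this can be arranged for any $j<(1-\rho)/\delta$ given jump times.

## 5. Conclusion and further remarks

The hierarchy of hidden large deviations persists under optimal feedback. The level is set by a worst-case game that involves only the possible directions of the big jumps. The measure $\nu$ enters through the constant, by way of the recursion (3.2). For parallel buffers, the game has an explicit solution.

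Several cases are not covered. Corollary 3.6 says nothing at $l=\ell_j$, where we expect fluctuations on smaller scales to matter. We have treated one tail index and a finite horizon; in a long-run problem the controller must also regain safety after each group of jumps. Dependent steps remain open as well, since a controller could then try to predict the next big jump.
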